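\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=25mm,top=20mm,bottom=25mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the hydrodynamic limit of the $N$-BBM}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\parindent 0pt
\parskip 4pt

\paragraph{Abstract}
In the $N$-BBM, $N$ Brownian particles on the line branch at rate one, and every
birth causes the removal of the leftmost particle. De Masi, Ferrari, Presutti and
Soprano-Loto proved that, for iid initial positions, the empirical measure at a
fixed time converges almost surely to a deterministic density, which agrees with
any classical solution of a free boundary problem. We give a short
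self-contained proof, valid for every initial density. Counting the descendants
of the removed particles shows that the empirical tail function solves an
obstacle problem up to an error of order $N^{-1/2}$. An elementary pointwise
inequality shows that any two approximate solutions of that problem are close.
The tail functions therefore form a Cauchy sequence. The argument needs no
barriers, no order-preserving coupling, no compactness and no prior knowledge of
the limit.

\paragraph{Keywords}
Branching Brownian motion with selection. Hydrodynamic limit. Obstacle problem.
Monotonicity.

\section{Introduction}

Branching particle systems whose size is kept fixed by selection go back to
Brunet and Derrida \cite{BD}. The $N$-BBM, studied by Maillard \cite{M}, is the
Brownian member of this family. It consists of $N$ particles that perform
independent Brownian motions in $\R$ and independently split in two at rate one.
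Whenever a particle splits, a leftmost particle is deleted. Without the deletions
one obtains branching Brownian motion (BBM).

Write $X^1_t,\dots,X^N_t$ for the positions at time $t$ and
$\pi^N_t:=\frac1N\sum_{i=1}^N\delta_{X^i_t}$ for the empirical measure. The aim of
this note is a simple proof of the hydrodynamic limit of De Masi, Ferrari,
Presutti and Soprano-Loto \cite[Theorem 1]{DFPS}, in the following form.

\begin{theorem}\label{hydro}
Let $\rho$ be a probability density on $\R$, and start the $N$-{\rm BBM} from iid
positions with density $\rho$. For each $t\ge0$ there is a probability density
$\psi(\cdot,t)$ such that, for all $a\in\R$,
\begin{equation}\label{limit}
\lim_{N\to\infty}\pi^N_t[a,\infty)=\int_a^\infty\psi(r,t)\,dr
\qquad\text{a.s.\ and in }L^1.
\end{equation}
Moreover, for $t\le T$ and with a constant $C$ depending only on $T$,
\begin{equation}\label{rate}
E\Big|\pi^N_t[a,\infty)-\int_a^\infty\psi(r,t)\,dr\Big|^8\le \frac{C}{N^2}.
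\end{equation}
\end{theorem}

The almost sure convergence holds for any realization of the systems with
different $N$ on a common probability space. In \cite{DFPS} the density $\rho$ is
bounded and its support is bounded from the left. Neither assumption is needed
here.

\paragraph{Free boundary problem (FBP).}
A solution up to time $T$ consists of continuous functions $L:(0,T]\to\R$ and
$u:\R\times(0,T]\to[0,\infty)$, with $u$ of class $C^{2,1}$ in the open set
$\Omega:=\{(r,t):r>L_t,\ 0<t<T\}$, such that
\begin{gather}
\partial_tu=\tfrac12\partial_r^2u+u\quad\text{in }\Omega,\qquad
u(r,t)=0\quad\text{for }r\le L_t,\label{fbp1}\\
\int_\R u(r,t)\,dr=1,\qquad
u(r,t)\,dr\to\rho(r)\,dr\quad\text{weakly as }t\downarrow0.\label{fbp2}
\end{gather}
The same method gives the identification of the limit, which is
\cite[Theorem 2]{DFPS}.

\begin{theorem}\label{ident}
If $(u,L)$ solves the FBP up to time $T$, then $\psi(\cdot,t)=u(\cdot,t)$ a.e., for
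every $t\in(0,T]$. Furthermore, the FBP has no other solution up to time $T$.
\end{theorem}

Berestycki, Brunet and Penington \cite{BBP} proved that a solution exists for all
times. We do not use their result.

Three approaches to the hydrodynamic limit are available. In \cite{DFPS} the
process is trapped, through a labelled coupling, between two barriers in which
selection acts only at multiples of a time step $\delta$. One then lets
$N\to\infty$ and $\delta\to0$. Barriers also underlie the treatment of Brownian
bees in \cite{bees}. B\'erard and Fr\'enais \cite{BF} start from a curve whose
hitting time is exponential, and couple the $N$-BBM with BBMs killed on that
curve. They cover more general motions and get sharper deviation bounds than
\eqref{rate}, but the curve has to be supplied by an existence theorem for the FBP
or for the inverse first-passage problem. Atar \cite{A} obtains convergence in
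probability, for a wider class of systems, from tightness and uniqueness for a
weak form of the FBP. His uniqueness proof again uses barriers.

Here we compare the $N$-particle system directly with an independent $M$-particle
system. The comparison is Proposition \ref{stab}, a deterministic inequality which
requires no regularity of the functions involved and can therefore be applied to
the empirical tails as they are. The only probabilistic input is a fourth moment
bound at a single space-time point.

Several ingredients come from earlier work. Keeping the removed particles alive in
order to recover a BBM is a standard device; see for instance \cite{BT}. The
obstacle problem for the integrated density appears in \cite{BBP,BBNP} and, in the
context of inverse first passage, in \cite{CCCS}. The description of selection by
a removal term and a complementarity condition, already at the particle level, is
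that of \cite{A}, the work closest to this one. Discarding a monotone term in a
quadratic estimate is the classical argument for evolution equations with
monotone operators \cite{Br}. Atar, Mytnik and Wolansky \cite{AMW} use it to prove
uniqueness for the limit equation of a different selection rule. What this note
adds is a pointwise form of that argument which tolerates a rough error term, and
its application to the particle systems themselves.

Section \ref{s2} states the two estimates on which everything rests. They are
proved in Sections \ref{s3} and \ref{s4}. Theorem \ref{hydro} is deduced in Section
\ref{s5} and Theorem \ref{ident} in Section \ref{s6}.

\section{Pairs and defects}\label{s2}

Fix $T>0$. Constants called $C$ depend only on $T$ and may change from line to
line, and $\|Y\|_p:=(E|Y|^p)^{1/p}$. For a function $f$ on $\R\times[0,T]$ we write
$f_t:=f(\cdot,t)$. With $B$ a standard Brownian motion started at $0$, let
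\[
G_tf(a):=Ef(a+B_t),\qquad F(a):=\int_a^\infty\rho(r)\,dr .
\]

\paragraph{Pairs.}
A \emph{pair} $(U,\chi)$ consists of two Borel functions
$\R\times[0,T]\to[0,1]$ such that
\begin{equation}\label{compl}
\chi\,(1-U)=0 .
\end{equation}
Its \emph{defect} is the bounded Borel function $R$ given by
\begin{equation}\label{defect}
R_t:=U_t-e^tG_tF+\int_0^te^{t-s}G_{t-s}\chi_s\,ds .
\end{equation}
Thus $R=0$ is the integral form of the obstacle problem
$\partial_tU=\frac12\partial_a^2U+U-\chi$, $U_0=F$, in which the removal term $\chi$
acts only where $U=1$.

\begin{proposition}[Stability]\label{stab}
Let $(U,\chi)$ and $(\tilde U,\tilde\chi)$ be pairs with defects $R$ and
$\tilde R$. For all $t\in[0,T]$, pointwise on $\R$,
\begin{equation}\label{stabineq}
(U_t-\tilde U_t)^2\le 2\,|R_t-\tilde R_t|
+2\int_0^te^{2(t-s)}G_{t-s}|R_s-\tilde R_s|\,ds .
\end{equation}
\end{proposition}

\paragraph{The $N$-BBM as a pair.}
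Let $L^N_t:=\min_iX^i_t$ and
\[
U^N_t(a):=\pi^N_t[a,\infty),\qquad \chi^N_t(a):=\one\{a\le L^N_t\}.
\]
If $a\le L^N_t$, then all particles lie in $[a,\infty)$. Hence $(U^N,\chi^N)$ is a
random pair; call $R^N$ its defect. We take the paths right-continuous with left
limits, so these functions are jointly measurable in $a$, $t$ and the sample point.

\begin{proposition}[Small defect]\label{small}
For all $N\ge1$, $a\in\R$ and $t\in[0,T]$,
\[
ER^N_t(a)=0,\qquad \|R^N_t(a)\|_4\le CN^{-1/2}.
\]
\end{proposition}

To get Theorem \ref{hydro} we apply \eqref{stabineq} to two independent particle
systems. To get Theorem \ref{ident} we apply it to one particle system and a
solution of the FBP.

\section{Stability. Proof of Proposition \ref{stab}}\label{s3}

\begin{lemma}\label{square}
Let $g$ be bounded and Borel on $\R\times[0,T]$, and let
$W_t:=\int_0^tG_{t-s}g_s\,ds$. Then
\begin{equation}\label{sq}
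W_t^2\le2\int_0^tG_{t-s}(W_s\,g_s)\,ds .
\end{equation}
\end{lemma}

\begin{proof}
If $g$ is smooth with bounded derivatives, then so is $W$, and
$(\partial_t-\frac12\partial_a^2)W=g$. Therefore
\[
(\partial_t-\tfrac12\partial_a^2)\,W^2=2Wg-(\partial_aW)^2\le 2Wg .
\]
Since $W_0=0$, Duhamel's formula gives \eqref{sq}. For general $g$, extend $g$ by
zero to $\R^2$ and mollify, to get smooth $g^n\to g$ boundedly and almost
everywhere. For fixed $(a,t)$, the map $f\mapsto\int_0^tG_{t-s}f_s(a)\,ds$ is
integration against a function in $L^1(\R\times(0,t))$. By dominated convergence,
$W^n\to W$ boundedly and everywhere, and then the right side of \eqref{sq} passes
to the limit as well.
\end{proof}

\begin{proof}[Proof of Proposition \ref{stab}]
Put $D:=U-\tilde U$, $Q:=R-\tilde R$ and $Z:=D-Q$. By \eqref{defect},
\[
Z_t=\int_0^te^{t-s}G_{t-s}(\tilde\chi_s-\chi_s)\,ds .
\]
By \eqref{compl},
$D(\chi-\tilde\chi)=\chi(1-\tilde U)+\tilde\chi(1-U)\ge0$. Hence
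\[
Z(\tilde\chi-\chi)\le Q(\chi-\tilde\chi)\le|Q| .
\]
Lemma \ref{square}, with $g_s=e^{-s}(\tilde\chi_s-\chi_s)$ and $W_t=e^{-t}Z_t$, now
yields
\[
Z_t^2\le2\int_0^te^{2(t-s)}G_{t-s}|Q_s|\,ds .
\]
Finally, $D^2=Z^2+2DQ-Q^2\le Z^2+2|Q|$, because $|D|\le1$.
\end{proof}

\section{Ghosts. Proof of Proposition \ref{small}}\label{s4}

\paragraph{The ghost families.}
The branching times $\tau_1<\tau_2<\cdots$ of the $N$-BBM are the jump times of a
Poisson process $K$ of rate $N$. We include the times at which the leftmost
particle itself branches. At time $\tau_n$ one particle is removed from the
position $L^N_{\tau_n-}$. Let it survive as a \emph{ghost} and start its own BBM.
Formally, take iid BBMs issued from one particle at the origin, independent of
$(X,K)$, and translate the $n$-th one to the space-time point
$(L^N_{\tau_n-},\tau_n)$. All its members are ghosts, and they form the $n$-th ghost
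family.

In the enlarged system every particle, ghost or not, diffuses and branches at rate
one independently of the others, and a removal only changes the status of a
particle. So, when status is ignored, the enlarged system is a BBM started from
$X^1_0,\dots,X^N_0$.

\paragraph{Counting.}
Fix $a$ and $t\le T$. Among the particles of the enlarged system that lie in
$[a,\infty)$ at time $t$, let $\xi_i$ be the number that descend from the $i$-th
initial particle, and let $\eta_n$ be the number that belong to the $n$-th ghost
family. Then
\begin{equation}\label{count}
N\,U^N_t(a)=\sum_{i=1}^N\xi_i-\sum_{n=1}^{K_t}\eta_n .
\end{equation}

Consider a BBM started at time $s\le t$ from one particle at $x$. Its size at time
$t$ is geometric with mean $e^{t-s}$, and so has fourth moment at most $C$. Given
the genealogy, each of its particles is distributed as $x+B_{t-s}$. The expected
number of them in $[a,\infty)$ is thus $e^{t-s}P(a-B_{t-s}\le x)$. It follows that
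the $\xi_i$ are iid with mean $e^tG_tF(a)$. It also follows that, given $(X,K)$,
the $\eta_n$ are independent with means $h_{\tau_n}$, where
\[
h_s:=e^{t-s}\,G_{t-s}\one_{(-\infty,L^N_{s-}]}(a)\in[0,e^T].
\]
The process $h$ is predictable, and $h_s=e^{t-s}G_{t-s}\chi^N_s(a)$ for all but
finitely many $s\in(0,t]$. Inserting \eqref{count} in \eqref{defect} gives
\begin{equation}\label{three}
N\,R^N_t(a)=\sum_{i=1}^N(\xi_i-E\xi_i)-\sum_{n=1}^{K_t}(\eta_n-h_{\tau_n})
-\int_0^th_s\,(dK_s-N\,ds).
\end{equation}

\paragraph{Moments.}
If $Y_1,\dots,Y_k$ are independent and centered with $EY_j^4\le c$, then expanding
the power gives $E(\sum_jY_j)^4\le3ck^2$. So the first term on the right of
\eqref{three} is centered, with fourth moment at most $CN^2$. By conditioning on
$(X,K)$, the second is centered, with fourth moment at most $C\,EK_t^2$. The third
is the value at time $t$ of a martingale $J$ with $J_0=0$ and quadratic variation
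$[J]_t=\int_0^th_s^2\,dK_s\le e^{2T}K_t$. The Burkholder--Davis--Gundy inequality
\cite[Theorem 26.12]{K} states that $EJ_t^4\le c\,E[J]_t^2$ for every c\`adl\`ag
martingale started at $0$, with a universal $c$. So the third term is also
centered, with fourth moment at most $C\,EK_t^2$. Since
$EK_t^2=Nt+N^2t^2\le CN^2$, we conclude that $ER^N_t(a)=0$ and
$\|NR^N_t(a)\|_4\le CN^{1/2}$. \qed

\section{Proof of Theorem \ref{hydro}}\label{s5}

\paragraph{Convergence.}
Let $M>N$, and take independent systems with $N$ and $M$ particles. Apply
\eqref{stabineq} to their pairs and take the norm $\|\cdot\|_4$. Minkowski's
integral inequality and Proposition \ref{small} give
\[
\big\|U^N_t(a)-U^M_t(a)\big\|_8^2
\le(2+2Te^{2T})\sup_{r\in\R,\ s\le T}\big\|R^N_s(r)-R^M_s(r)\big\|_4
\le CN^{-1/2}.
\]
Averaging over the $M$-particle system, by independence and Jensen's inequality,
\begin{equation}\label{cauchy}
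\big\|U^N_t(a)-EU^M_t(a)\big\|_8\le CN^{-1/4}.
\end{equation}
In particular $|EU^N_t(a)-EU^M_t(a)|\le CN^{-1/4}$, so the limit
$\Psi_t(a):=\lim_MEU^M_t(a)$ exists. Letting $M\to\infty$ in \eqref{cauchy},
\begin{equation}\label{eighth}
E\big|U^N_t(a)-\Psi_t(a)\big|^8\le CN^{-2}.
\end{equation}
This bound involves only the law of the $N$-particle system, and it is summable in
$N$. Hence $U^N_t(a)\to\Psi_t(a)$ in $L^1$ and, by Borel--Cantelli, almost surely.

\paragraph{The limit has a density.}
We have $\Psi_0=F$, so we take $\psi(\cdot,0)=\rho$. Let $t>0$. Since $ER^N=0$,
\begin{equation}\label{mean}
EU^N_t=e^tG_tF-\int_0^te^{t-s}G_{t-s}(E\chi^N_s)\,ds,\qquad 0\le E\chi^N\le1 .
\end{equation}
If $|f|\le1$, differentiating the Gaussian kernel shows that $G_sf$ is Lipschitz
with constant $s^{-1/2}$. So $EU^N_t$ is Lipschitz with constant
$e^t(t^{-1/2}+2t^{1/2})$. It is also nonincreasing with values in $[0,1]$, and
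$\Psi_t$ inherits all these properties. Moreover, \eqref{mean} gives
\[
e^tG_tF-(e^t-1)\le\Psi_t\le e^tG_tF ,
\]
whence $\Psi_t(-\infty)=1$ and $\Psi_t(+\infty)=0$. Therefore
$\psi(\cdot,t):=-\partial_a\Psi_t$ is a probability density and
$\Psi_t(a)=\int_a^\infty\psi(r,t)\,dr$. As $T$ is arbitrary, \eqref{limit} and
\eqref{rate} are proved. \qed

\paragraph{Remark.}
The limit can be characterized without reference to a classical solution: $\Psi$
is the only function that is the first component of a pair with zero defect.
Uniqueness is Proposition \ref{stab}. For existence, let $\chi$ be a weak-$*$ limit
point of $E\chi^N$ in $L^\infty(\R\times[0,T])$. By \eqref{compl} and
\eqref{eighth}, $(1-\Psi)E\chi^N=E[\chi^N(U^N-\Psi)]\to0$ uniformly. So
$(\Psi,\chi)$ is a pair, after changing $\chi$ on a null set, and passing to the
limit in \eqref{mean} shows that its defect vanishes. Differentiating in $a$, we
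see that $\psi(\cdot,t)-e^tG_t\rho$ is the space-time convolution of the bounded
function $\chi$ with an integrable kernel. Hence $\psi$ is jointly continuous for
$t>0$.

\section{Proof of Theorem \ref{ident}}\label{s6}

Let $(u,L)$ solve the FBP. For $0<t\le T$ put
\[
U_t(a):=\int_a^\infty u(r,t)\,dr,\qquad \chi_t(a):=\one\{a\le L_t\},
\]
and let $U_0:=F$, $\chi_0:=0$. By \eqref{fbp1} and \eqref{fbp2}, $(U,\chi)$ is a
pair. Write $v:=e^{-t}u$ and $H:=\frac12\partial_r^2-\partial_t$.

\begin{lemma}\label{zero}
In the sense of distributions on $\R\times(0,T)$,
\begin{equation}\label{flux}
Hv=e^{-t}\,\delta_{L_t}(dr)\,dt .
\end{equation}
Moreover, the pair $(U,\chi)$ has zero defect.
\end{lemma}

\begin{proof}
Fix a smooth convex $\beta$ with $\beta=0$ on $(-\infty,1]$ and $\beta'=1$ on
$[2,\infty)$, and let $v^\varepsilon:=\varepsilon\beta(v/\varepsilon)$. This function
vanishes on the open set $\{v<\varepsilon\}$, which contains $\{r\le L_t\}$. It is
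therefore $C^{2,1}$ on $\R\times(0,T)$. In $\Omega$ we have $Hv=0$, so
$Hv^\varepsilon=\frac1{2\varepsilon}\beta''(v/\varepsilon)(\partial_rv)^2\ge0$, and
outside $\Omega$ we have $Hv^\varepsilon=0$. Since $|v^\varepsilon-v|\le2\varepsilon$,
the distribution $\nu:=Hv$ is nonnegative, that is, a Radon measure. By
\eqref{fbp1} it is carried by the graph of $L$.

Fix $t\in(0,T]$ and $0\le\theta\in C_c^\infty(0,t)$. Let
$f(r,s):=G_{t-s}\varphi(r)$, where $\varphi\ge0$ is smooth and bounded with bounded
derivatives, so that $\partial_sf+\frac12\partial_r^2f=0$. Test $\nu=Hv$ against
$\theta(s)f(r,s)\zeta(r/n)$, where $\zeta\in C_c^\infty(\R)$ is a nonincreasing
function of $|r|$ with $\zeta(0)=1$. The terms containing derivatives of $\zeta$ are
$O(1/n)$, because $v$ is integrable. Letting $n\to\infty$, with monotone convergence
on the left and dominated convergence on the right, we get
\begin{equation}\label{test}
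\int\theta f\,d\nu=\int_0^t\theta'(s)\,\Phi(s)\,ds,\qquad
\Phi(s):=\int_\R v(r,s)f(r,s)\,dr .
\end{equation}
For $\varphi=1$ and $t=T$ we have $\Phi(s)=e^{-s}$, so the time marginal of $\nu$ is
$e^{-s}ds$. As $\nu$ is carried by the graph of $L$, this proves \eqref{flux}.

For general $\varphi$, \eqref{test} now says that $\Phi'(s)=-e^{-s}f(L_s,s)$ in the
sense of distributions. The function $\Phi$ is continuous on $(0,t]$ by Scheff\'e's
lemma, and $\Phi(0+)=\int\rho\,G_t\varphi$ by \eqref{fbp2}. Hence
\[
\int_\R v(r,t)\varphi(r)\,dr+\int_0^te^{-s}G_{t-s}\varphi(L_s)\,ds
=\int_\R\rho(r)\,G_t\varphi(r)\,dr .
\]
Each side is the integral of $\varphi$ against a finite measure, so the identity
extends to $\varphi=\one_{[a,\infty)}$. It then reads
$e^{-t}U_t(a)+\int_0^te^{-s}G_{t-s}\chi_s(a)\,ds=G_tF(a)$, which is $R_t(a)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ident}]
Apply \eqref{stabineq} to $(U^N,\chi^N)$ and $(U,\chi)$ and take expectations. By
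Lemma \ref{zero} and Proposition \ref{small},
$E(U^N_t(a)-U_t(a))^2\le CN^{-1/2}$. Thus $U=\Psi$, that is,
$u(\cdot,t)=\psi(\cdot,t)$ a.e. This determines the continuous function $u$, and
\eqref{flux} then determines the continuous curve $L$.
\end{proof}

\end{document}
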